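\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}

\title{\bf Erdős--Szekeres Type Problems with Many Colors: Exact Thresholds for Almost Empty Monochromatic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Koshelev and Koshka proved that 26 bicolored points in general position always span an empty monochromatic quadrilateral, not necessarily convex. We find the optimal form of the underlying existence statement for every number of colors: each sufficiently large $c$-colored set spans a monochromatic quadrilateral with at most $2\lfloor (c-1)/2\rfloor$ interior points. The best previous bound for $c\ge3$ was $2c-4$. We also obtain the exact threshold $\lfloor (c-1)/2\rfloor$ for triangles, and the exact threshold $(n-2)(c-1)/2$ for simple $n$-gons when $c$ is odd. For even $c$ the threshold is strictly smaller than $(n-2)(c-1)/2$. The main tool is a \textbf{density theorem for holes}: a large set with a positive fraction of its points in convex position contains a large empty convex polygon.
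\end{abstract}

\section{Introduction and Statement of Results}

The subject goes back to 1935, when Erdős and Szekeres \cite{ES} showed that a sufficiently large planar set in general position (no three points on a line) contains the vertices of a convex $n$-gon. Erdős later asked whether one can find an {\it $n$-hole}, that is, a convex $n$-gon with no point of the set in its interior. The answer is positive for $n\le6$ \cite{Gerken,Nicolas} and negative for $n\ge7$ \cite{Hort}.

Colored versions were introduced by Devillers, Hurtado, Károlyi, and Seara \cite{chrom}. We use the notation of \cite{KK}. Throughout, a polygon is simple, need not be convex, and has its vertices in the given set. It has color $i$ if all its vertices do.

\vskip+0.2cm
{\bf Erdős--Szekeres-type Problem for Multicolored Sets.} {\it Given $n_i\ge3$ and $k_i\ge0$ for $i=1,\dots,c$, find the least number $h_{nc}(n_1,k_1;\dots;n_c,k_c)$ such that every $c$-colored set of at least this many points in general position contains, for some $i$, an $n_i$-gon of color $i$ with at most $k_i$ points of the set in its interior.}
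\vskip+0.2cm

One writes $h$ in place of $h_{nc}$ when the polygons must be convex; for triangles the two functions agree. These numbers do not always exist, which leads to the following question.

\vskip+0.2cm
{\bf The Threshold Problem.} {\it Given $n\ge3$ and $c\ge2$, find the least $k=\lambda(n,c)$ for which the $c$-color value $h_{nc}(n,k;\dots;n,k)$ exists.}
\vskip+0.2cm

In 2010, Aichholzer et al.\ \cite{nconv4} proved that $\lambda(4,2)=0$. In April 2026, Koshelev and Koshka \cite{KK} used SAT and ASP solvers to find the exact value
$$h_{nc}(4,0;4,0)=26.$$

For more colors, Basu et al.\ \cite{basu} constructed arbitrarily large $c$-colored Horton sets in which every monochromatic triangle has at least $\lfloor (c-1)/2\rfloor$ interior points. An $n$-gon splits into $n-2$ triangles, so, as observed in \cite{liu,poly},
\begin{equation}\label{lower}
\lambda(n,c)\ge (n-2)\left\lfloor\frac{c-1}{2}\right\rfloor .
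\end{equation}

The known upper bounds are larger by a factor that tends to two as $c$ grows. For triangles, the bound $c-2$ of \cite{basu} was lowered to $c-3$ for $c\ge4$ in \cite{cravioto}. In September 2026, Bhattacharya et al.\ \cite{many} obtained $c-(1+o(1))\sqrt{c\log c}$ and conjectured that $\lambda(3,c)/c\to1/2$. In October 2026, the same authors \cite{poly}, who write $\lambda^\star_n(c)$ for our $\lambda(n,c)$, proved that
$$\lambda(n,c)\le (n-2)(c-2)+\lfloor (n-2)\delta_c\rfloor \quad (c\ge3)$$
with an explicit $\delta_c\in(0,\frac12]$. For two colors they showed that $\lambda(n,2)\le\lfloor (n-2)/2\rfloor$ and $\lambda(6,2)\le1$. Table~\ref{tab} compares these results with ours.

\begin{table}[h!]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|cccccc|}
\hline
$n$ & \textbf{Year, Authors} & \textbf{Bound} & $c=3$ & 4 & 5 & 6 & 7 & 8\\ \hline
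3 & 2016, Basu et al.\ \cite{basu} & $c-2$ & 1&2&3&4&5&6\\
 & 2019, Cravioto-Lagos et al.\ \cite{cravioto} & $c-3$ & &1&2&3&4&5\\
 & 2026, Bhattacharya et al.\ \cite{many} & $c-(1+o(1))\sqrt{c\log c}$ & \multicolumn{6}{c|}{\it large $c$}\\
 & \textbf{This paper (exact)} & $\lfloor (c-1)/2\rfloor$ & \bf1&\bf1&\bf2&\bf2&\bf3&\bf3\\ \hline
4 & 2018, Liu--Zhang \cite{liu} & $2c-3$ (and $2$ for $c=3$) & 2&5&7&9&11&13\\
 & 2026, Bhattacharya et al.\ \cite{poly} & $2c-4$ & 2&4&6&8&10&12\\
 & \textbf{This paper (exact)} & $2\lfloor (c-1)/2\rfloor$ & \bf2&\bf2&\bf4&\bf4&\bf6&\bf6\\ \hline
\end{tabular}
\caption{\footnotesize Upper bounds on $\lambda(n,c)$ for triangles and quadrilaterals.}
\label{tab}
\end{table}

Our main result extends the quadrilateral theorem of \cite{nconv4,KK} to all $c$, with the optimal number of interior points.

\begin{theorem}\label{quad}
For every $c\ge2$, the $c$-color value $h_{nc}(4,k;\dots;4,k)$ exists if and only if $k\ge2\lfloor (c-1)/2\rfloor$.
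\end{theorem}

This is the case $n=4$ of a statement about all polygons.

\begin{theorem}\label{all}
Let $n\ge3$ and $c\ge2$. If $c$ is odd, then
$$\lambda(n,c)=\frac{(n-2)(c-1)}{2}.$$
If $c$ is even, then
$$\frac{(n-2)(c-2)}{2}\le\lambda(n,c)<\frac{(n-2)(c-1)}{2}.$$
In particular, $\lambda(3,c)=\lfloor (c-1)/2\rfloor$ for every $c\ge2$.
\end{theorem}

The last assertion proves the conjecture of \cite{many} in an exact form. Theorem~\ref{all} is also new for two colors: it gives $\lambda(n,2)\le n/2-2$ for all even $n$, which was known only for $n=4$ and $n=6$. Unequal parameters are covered by the following criterion.

\begin{theorem}\label{mixed}
Let $c\ge1$. The value $h_{nc}(n_1,k_1;\dots;n_c,k_c)$ exists whenever
$$\sum_{i=1}^{c}\frac{n_i-2}{n_i+2k_i}<1.$$
\end{theorem}

For example, $h(3,k_1;3,k_2;3,k_3)$ exists unless $k_1=k_2=k_3=0$. This includes $h(3,0;3,0;3,1)$ and $h(3,0;3,0;3,2)$, for which \cite{KK} gives only the lower bounds 33 and 26.

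The factor of two in the earlier bounds comes from the convex hull. A color class of $N$ points has a triangulation with about $2N$ triangles if its hull is small, but only about $N$ if it is in convex position. We remove this obstacle by a result about uncolored sets.

\begin{theorem}[density theorem for holes]\label{density}
For every $\ell\ge4$ and $\varepsilon>0$ there is $N_0$ with the following property. If a set of $N\ge N_0$ points in general position has at least $\varepsilon N$ points in convex position, then it contains an $\ell$-hole.
\end{theorem}

The closest earlier result is a theorem of Valtr \cite{Valtr02}, which extends work of Károlyi, Pach, and Tóth \cite{KPT}: a large set in which {\it every} triangle has at most $k$ interior points contains a large hole. Theorem~\ref{density} implies it, since such a set contains a large convex $m$-gon with at most $k(m-2)$ interior points.

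\section{Structure of the Paper}

Section~\ref{sec:defs} fixes the terminology. Theorem~\ref{density} is proved in Section~\ref{sec:density}. In Section~\ref{sec:strips} we cut a color class into polygons and deduce Theorem~\ref{mixed}, which gives Theorems~\ref{quad} and~\ref{all} unless both $n$ and $c$ are even. That case is treated in Section~\ref{sec:even}. Section~\ref{sec:concl} lists what remains open. No proof uses computer search.

\section{Basic Definitions}\label{sec:defs}

All point sets are finite and in general position. An {\it island} of $\X$ is the intersection of $\X$ with a convex set. A polygon spanned by an island has the same interior points in the island as in $\X$. In particular, if $\X$ has no $\ell$-hole, then neither do its islands.

A triangulation of a set $Y$ uses all points of $Y$ as vertices. If $Y$ has $m$ hull vertices, a triangulation has $2|Y|-m-2$ triangles and $3|Y|-2m-3$ interior edges.

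When $Y$ is a color class of $\X$, the {\it weight} $w(Q)$ of a polygon $Q$ spanned by $Y$ is the number of points of $\X$ in its interior. By general position, the weight of a polygon is the sum of the weights of the triangles into which its diagonals cut it. The total weight of a triangulation of $Y$ is at most $|\X|-|Y|$.

\section{Convex Polygons in Sets without Large Holes}\label{sec:density}

Fix $\ell\ge4$. Let $F(m)$ be the least size of a set that has $m$ points in convex position and no $\ell$-hole, with $F(m)=\infty$ if there is no such set. Theorem~\ref{density} follows at once from
\begin{equation}\label{super}
\lim_{m\to\infty}F(m)/m=\infty .
\end{equation}

In this section a {\it scale} is a power of two that is at least 4. The two halves of a convex $2s$-gon have disjoint convex hulls, so $F(2s)\ge2F(s)$. Hence $F(s)/s$ is nondecreasing along the scales and has a limit $\gamma$. Since $F$ is nondecreasing, it suffices to show that $\gamma=\infty$. Suppose that $\gamma<\infty$, and put
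$$\varepsilon_s=\gamma-F(s)/s,\qquad\text{so that } \varepsilon_s\to0 .$$
We will construct an $\ell$-hole one vertex at a time, passing to a larger scale at each step.

\subsection{Blocks and Cells}

For each scale $m$, fix a set $\X_m$ of $F(m)$ points with no $\ell$-hole that contains a convex polygon $p_1\dots p_m$, listed counterclockwise. By minimality, this polygon is the convex hull of $\X_m$.

For a scale $s\le m$, split the sequence $p_1,\dots,p_m$ into $m/s$ {\it $s$-blocks} of $s$ consecutive vertices. The {\it $s$-cell} of an $s$-block $B$ is $\X_m\cap\conv B$. Distinct $s$-blocks have disjoint convex hulls, and each $s$-cell has at least $F(s)$ points. Thus the number of points that lie in no $s$-cell is at most
\begin{equation}\label{stray}
F(m)-\frac ms F(s)\le\varepsilon_s m .
\end{equation}

Choose $i\in\{1,\dots,m\}$ uniformly at random. Let $B_s$ be the $s$-block containing $p_i$, let $C_s$ be its cell, and let $v_s$ be its last vertex. The blocks $B_4\subset B_8\subset\cdots$ are nested, and $B_s$ is a uniformly random $s$-block.

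\begin{lemma}\label{wedge}
Let $t\le s\le u\le m$ be scales. With probability at least $1-t\varepsilon_s$,
$$\X_m\cap\conv(B_t\cup\{v_u\})\subset C_s\cup\{v_u\}.$$
\end{lemma}

\begin{proof}
For a block $B$ of size at most $u$, let $v(B)$ be the last vertex of the $u$-block containing it, and put
$$D(B)=\conv(B\cup\{v(B)\})\setminus\{v(B)\}.$$
For distinct blocks of the same size, these sets are disjoint. Indeed, different $u$-blocks have disjoint hulls, and blocks in the same $u$-block occupy disjoint angular intervals as seen from its last vertex.

Suppose that a point $x\in D(B_t)\subset D(B_s)$ belongs to the cell of an $s$-block $B'$. Since $x\in\conv B_u$, we have $B'\subset B_u$. Hence $x\in D(B')$, and so $B'=B_s$. The inclusion in the lemma can therefore fail only if $D(B_t)$ contains a point that lies in no $s$-cell. By (\ref{stray}) and disjointness, this happens for at most $\varepsilon_s m$ of the $m/t$ choices of $B_t$.
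\end{proof}

We say that a line {\it distinguishes} two points if a nonzero affine function vanishing on the line has different signs ($-$, $0$, or $+$) at them.

\begin{lemma}\label{stable}
There is an infinite set $\mathcal M$ of scales with the following property. For every scale $s$ and every $\eta>0$ there is a scale $t\ge s$ such that, for every scale $u>t$ and all sufficiently large $m\in\mathcal M$, with probability at least $1-\eta$ no line through two points of $C_s$ distinguishes $v_t$ from $v_u$.
\end{lemma}

\begin{proof}
For scales $s,r$ and a positive integer $M$, let $a_m(s,M,r)$ be the probability that $|C_s|\le M$ and some line through two points of $C_s$ distinguishes $v_r$ from $v_{2r}$. Set it to zero if $s>m$ or $2r>m$.

The sign of a nonzero affine function changes at most four times along $p_1,\dots,p_m$, and the vertices $v_4,v_8,\dots$ occur in this order, possibly with repetitions. Therefore
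$$\sum_r a_m(s,M,r)\le4\binom M2 .$$
By a diagonal argument there is an infinite set $\mathcal M$ along which each $a_m(s,M,r)$ tends to a limit $a(s,M,r)$. The sum $\sum_r a(s,M,r)$ satisfies the same bound.

Now let $s$ and $\eta$ be given. The expected size of $C_s$ is at most $F(m)s/m\le\gamma s$. For $M\ge2\gamma s/\eta$, Markov's inequality shows that $|C_s|>M$ has probability at most $\eta/2$. Fix such an $M$, and choose $t\ge s$ with $\sum_{r\ge t}a(s,M,r)<\eta/2$. For fixed $u$ and large $m\in\mathcal M$, the finite sum $\sum_{t\le r<u}a_m(s,M,r)$ is less than $\eta/2$. A line that distinguishes $v_t$ from $v_u$ also distinguishes $v_r$ from $v_{2r}$ for some $t\le r<u$, and the lemma follows.
\end{proof}

\subsection{Construction of the Hole}

The last step extends an empty convex chain greedily, as is done for open cups in \cite{Valtr07,Cerny}. The two lemmas ensure that the chain does not get stuck.

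\begin{proof}[\bf Proof of Theorem \ref{density}]
Put $\eta=1/(2\ell)$. Choose scales
$$t_1\le s_2\le t_2\le\dots\le s_{\ell-1}\le t_{\ell-1}<u$$
from left to right. Take $t_1\ge1/\eta$. Take $s_j$ so large that $t_{j-1}\varepsilon_{s_j}\le\eta$, and let $t_j$ be given by Lemma~\ref{stable} for $s_j$ and $\eta$. Finally, take $u\ge t_{\ell-1}/\eta$, and then a sufficiently large $m\in\mathcal M$. Write $v=v_u$ and consider the conditions
\begin{enumerate}
\item[(a)] $p_i\ne v_{t_1}$ and $v\notin B_{t_{\ell-1}}$;
\item[(b)] $\X_m\cap\conv(B_{t_{j-1}}\cup\{v\})\subset C_{s_j}\cup\{v\}$ for $2\le j\le\ell-1$;
\item[(c)] no line through two points of $C_{s_j}$ distinguishes $v_{t_j}$ from $v$, for $2\le j\le\ell-1$.
\end{enumerate}
Condition (a) fails with probability at most $1/t_1+t_{\ell-1}/u\le2\eta$. By the lemmas, each of (b) and (c) fails with probability at most $(\ell-2)\eta$. The total is less than one, so we can fix an index $i$ satisfying all three.

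Order $\X_m\setminus\{v\}$ counterclockwise around the hull vertex $v$. Let $J_j$ be the set of points of $\X_m\setminus\{v\}$ in $\conv(B_{t_j}\cup\{v\})$. By (a), $v\notin B_{t_j}$, so $J_j$ is an interval in this order and its last element is $v_{t_j}$. Moreover $C_{s_j}\subset J_j$, and (b) says that $J_{j-1}\subset C_{s_j}$.

Let $q_1=p_i$, and let $q_2$ be the next point in the order. By (a), $q_2$ exists and $q_1,q_2\in J_1\subset C_{s_2}$.

Suppose that $q_1,\dots,q_j\in C_{s_j}$ have been chosen, where $2\le j\le\ell-2$. Let $H_j$ be the open half-plane that is bounded by the line $q_{j-1}q_j$ and contains $v$. By (c), $v_{t_j}\in H_j$. In particular $v_{t_j}\ne q_j$, so $v_{t_j}$ comes after $q_j$. Let $q_{j+1}$ be the first point after $q_j$ that lies in $H_j$. It comes no later than $v_{t_j}$, so $q_{j+1}\in J_j\subset C_{s_{j+1}}$. This defines $q_1,\dots,q_{\ell-1}$.

The polygon $vq_1\dots q_{\ell-1}$ is the union of the triangles $vq_jq_{j+1}$, and its angle at $v$ is less than $\pi$. It turns left at $q_j$ for $2\le j\le\ell-2$, because $q_{j+1}\in H_j$. Hence it is convex. The triangle $vq_1q_2$ is empty, since $q_1$ and $q_2$ are consecutive. For $j\ge2$, a point inside $vq_jq_{j+1}$ would lie in $H_j$ and come between $q_j$ and $q_{j+1}$, contrary to the choice of $q_{j+1}$. Thus $\X_m$ contains an $\ell$-hole. This contradiction proves (\ref{super}).
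\end{proof}

\section{Two Strips and the General Upper Bound}\label{sec:strips}

\subsection{Peeling with Two Fronts}

The next lemma is a form of the spiral polygonization of Iwerks and Mitchell \cite{IM}, which was applied to the present problem in \cite{poly}. We give a direct construction, because its details are needed in Section~\ref{sec:even}.

\begin{lemma}\label{strips}
Every set $Y$ of at least three points has a triangulation whose triangles can be arranged in two sequences, called strips, so that for every $p\ge1$ any $p$ consecutive triangles of a strip form a $(p+2)$-gon with no point of $Y$ in its interior.
\end{lemma}

\begin{proof}
We delete the points of $Y$ one at a time and build strips $\A$ and $\B$. The hull vertices of the current set are kept in two nonempty lists, which in counterclockwise order read
$$a_1,\dots,a_\alpha,\ b_1,\dots,b_\beta .$$
The initial split is arbitrary. The {\it front} of $\A$ is the edge $b_\beta a_1$, and the front of $\B$ is $a_\alpha b_1$.

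An {\it $\A$-move} is allowed when $\alpha\ge2$. It deletes $a_1$. Let $b_\beta=y_0,y_1,\dots,y_t,a_2$, where $t\ge0$, be the part of the new hull that replaces $b_\beta,a_1,a_2$. We append the triangles
\begin{equation}\label{move}
a_1y_0y_1,\quad a_1y_1y_2,\quad\dots,\quad a_1y_{t-1}y_t,\quad a_1y_ta_2
\end{equation}
to $\A$, and we append $y_1,\dots,y_t$ to the $b$-list. The front of $\A$ becomes $y_ta_2$, and the front of $\B$ is unchanged. A {\it $\B$-move} is allowed when $\beta\ge2$ and is defined by exchanging the letters. While at least three points remain, some move is allowed. We continue until two points remain, and obtain a triangulation of $Y$.

Say that a strip {\it meets} the endpoints of its initial front and the vertices of its triangles. At all times, the only points of the current set that $\A$ has met are $a_1$ and points of the $b$-list; the symmetric statement holds for $\B$. Hence the triangles in (\ref{move}) introduce $y_1,\dots,y_t,a_2$, in this order, and $\A$ has met none of these points before.

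So each triangle of a strip, after the first, is attached to its predecessor along an edge, and its third vertex is new to the strip. In a triangulation, attaching a triangle to a polygon along an edge, with a new third vertex, gives a simple polygon with one more vertex and no new interior vertex. The lemma follows by induction on $p$.
\end{proof}

\subsection{Counting the Interior Points}

\begin{proof}[\bf Proof of Theorem \ref{mixed}]
Let $\X$ be a $c$-colored set of $N$ points in which, for every $i$, each $n_i$-gon of color $i$ has at least $k_i+1$ interior points. Suppose that color class $i$ has $N_i$ points, of which $m_i$ are vertices of its convex hull. Cut each strip of this class into groups of $n_i-2$ consecutive triangles, discarding an incomplete group at the end. Comparing weights gives
\begin{equation}\label{count}
N-N_i\ge(k_i+1)\left(\frac{2N_i-m_i-2}{n_i-2}-2\right).
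\end{equation}
This inequality is trivially true when $N_i\le2$.

The set $\X$ has no $\ell$-hole for $\ell=n_1+\dots+n_c+1$. Indeed, such a hole would have $n_i$ vertices of color $i$ for some $i$, and they would form an empty $n_i$-gon. If there are arbitrarily large sets $\X$ as above, Theorem~\ref{density} gives $m_i=o(N)$ for all $i$. Then (\ref{count}) becomes
$$N_i\le\frac{n_i-2}{n_i+2k_i}\,N+o(N).$$
Summing over $i$ contradicts the hypothesis for large $N$.
\end{proof}

For equal parameters, the hypothesis of Theorem~\ref{mixed} reads $2k+2>(n-2)(c-1)$. Hence
\begin{equation}\label{upper}
\lambda(n,c)\le\left\lfloor\frac{(n-2)(c-1)}{2}\right\rfloor .
\end{equation}
Together with (\ref{lower}), this proves Theorem~\ref{all} when $c$ is odd. It also covers even $c$ and odd $n$, since $(n-2)(c-1)/2$ is then not an integer.

\section{An Even Number of Colors}\label{sec:even}

Let $c$ and $n$ be even, and put $p=n-2$ and $W=p(c-1)/2$. Call a $c$-colored set {\it bad} if each of its monochromatic $n$-gons has at least $W$ interior points. It remains to show that bad sets have bounded size. Suppose that there are arbitrarily large bad sets. Below, the constants in $O(\cdot)$ depend only on $n$ and $c$.

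\subsection{Quadrilaterals}

Here $W=c-1$ is odd. We combine Theorem~\ref{density} with the use of vertices of odd degree, an idea due to Aichholzer et al.\ \cite{nconv4}.

\begin{proof}[\bf Proof of Theorem \ref{quad}]
By (\ref{lower}) and (\ref{upper}), only even $c$ remains. Let $\X$ be a large bad set of $N$ points, and let $Y$ be a largest color class, with $N_1\ge N/c$ points and $m$ hull vertices. The set $\X$ has no $(3c+1)$-hole, so $m=o(N)$ by Theorem~\ref{density}.

Separate $\lfloor N_1/5\rfloor$ groups of five points of $Y$ by parallel lines. Any five points contain a 4-hole, so we obtain $\lfloor N_1/5\rfloor$ pairwise disjoint 4-holes of $Y$. Extend their boundaries to a triangulation of $Y$. Flipping the diagonal of one of these holes changes the parity of the degrees of its four vertices and of no others. We may therefore assume that each hole has at least two vertices of odd degree. Then at least $2\lfloor N_1/5\rfloor-m$ interior vertices have odd degree.

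For an interior edge $e$, let $Q_e$ be the quadrilateral formed by the two triangles at $e$. Then $w(Q_e)\ge c-1$. The sum of $w(Q_e)$ over the edges at an interior vertex is even, since it counts each triangle at that vertex twice. If the degree is odd, the terms cannot all equal the odd number $c-1$. Hence $w(Q_e)\ge c$ for at least $\lfloor N_1/5\rfloor-m/2$ edges $e$.

Each triangle belongs to at most three of the $Q_e$, so
$$3(c-1)N_1\ge3(N-N_1)\ge\sum_e w(Q_e)\ge(c-1)(3N_1-2m-3)+\lfloor N_1/5\rfloor-m/2 .$$
Thus $N_1=O(m)=o(N)$, a contradiction.
\end{proof}

\subsection{Polygons with at Least Six Vertices}

Now let $p\ge4$. We show that almost all polygons along the strips have weight exactly $W$, and then obtain a contradiction by exchanging triangles between the strips. The exchange is possible as long as the current hull in the peeling process is large.

We need a further property of that process. The {\it side} of a triangle in (\ref{move}) is the edge $y_{j-1}y_j$ for the first $t$ triangles, and the edge $a_1a_2$ for the last one. Sides are defined in the same way in $\B$.

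Suppose that $Y$ has more than $p$ hull vertices. A move lowers the number of hull vertices by at most one, so there is a first moment when it equals $p$. Let $K$ be the hull at this moment, and let $\Z$ be the set of triangles created up to then.

An edge joining consecutive vertices of the $b$-list is either an edge of $\conv Y$ or was created as a side in $\A$. It stays on the hull until it becomes a side in $\B$. The $a$-list behaves symmetrically. Consequently, the triangles of $\Z$ whose sides lie neither on the boundary of $\conv Y$ nor on that of $K$ form {\it pairs}: two triangles, one from each strip, with a common side.

\begin{lemma}\label{far}
Let $T,T'$ be a pair, in either order. The vertex of $T'$ opposite the common side belongs to no triangle within $p-2$ positions of $T$ in the strip of $T$.
\end{lemma}

\begin{proof}
By symmetry, assume that the earlier triangle is $T=axy\in\A$ and the later one is $T'=xyz\in\B$, where $y$ follows $x$ in the $b$-list. Each of them introduces $y$ to its strip. We treat the vertices $z$ and $a$ in turn.

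Consider the lists just after the move that creates $T'$. Then $b_1=y$, $a_\alpha=z$, and $\alpha+\beta\ge p$. If $\A$ ever meets $z$, it meets the points $b_1,\dots,b_\beta,a_1,\dots,a_\alpha$ in this order. Each triangle introduces one point, so $z$ first appears at least $p-1$ positions after $T$.

Now consider the lists just before the move that creates $T$. Then $a_1=a$, $\alpha\ge2$, and $\alpha+\beta\ge p$. Suppose that $\B$ meets $a$. Then $a_2,\dots,a_\alpha$ were appended to the $a$-list by $\B$-moves, and the triangle that introduced $a_2$ is the last triangle of $\B$ containing $a$. After it, $\B$ meets $a_3,\dots,a_\alpha,b_1,\dots,b_\beta,y$ in this order. So $T'$ comes at least $p-1$ positions after the last triangle containing $a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{all}]
Only the case of even $c$ and even $n\ge6$ remains.

\smallskip
{\it Step 1: color classes have no large holes.} Since $(c-1)p/(n+2(W-1))=(c-1)/c<1$, Theorem~\ref{mixed} bounds the size of a bad set that uses at most $c-1$ colors. Suppose that a color class of a bad set, considered on its own, has an $\ell$-hole. This hole contains $\lfloor(\ell-2)/p\rfloor$ monochromatic $n$-gons with disjoint interiors. The points inside it thus form a bad island of at least this size, in which one color is missing. Hence there is a fixed $\ell$ such that no color class of a bad set has an $\ell$-hole of its own. Let $F$ be the function of Section~\ref{sec:density} for this $\ell$.

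\smallskip
{\it Step 2: almost all windows have weight $W$.} By the Erdős--Szekeres theorem, a large bad set contains a large monochromatic convex polygon. Passing to the island it spans, we obtain bad sets $\X$ for which $m=\max_i m_i$ is arbitrarily large, in the notation of (\ref{count}). Assume that $m=m_1$, and let $Y$ be the first color class. Inequality (\ref{count}) with $k_i=W-1$ gives $N_i\le N/c+O(m)$ for all $i$. Therefore $N_1\ge N/c-O(m)$.

Apply Lemma~\ref{strips} to $Y$. Define the {\it excess} of a triangle by
$$e(T)=w(T)-\frac{c-1}{2},$$
and the excess of a set of triangles as the sum of their excesses. Since $c$ is even, $e(T)$ is half of an odd integer; also $e(T)\ge-c/2$. The whole triangulation has excess at most
$$N-N_1-\frac{c-1}{2}(2N_1-m-2)\le O(m).$$

A {\it window} consists of $p$ consecutive triangles of a strip. Its excess is a nonnegative integer, because $\X$ is bad. The windows of a strip whose starting positions have a given residue modulo $p$ are disjoint and cover all but $O(1)$ of its triangles. It follows that all but $O(m)$ windows have excess zero. Likewise, any run of consecutive triangles has excess at least $-pc/2$. Removing the two final runs outside $\Z$ gives
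\begin{equation}\label{excess}
e(\Z)\le O(m).
\end{equation}

\smallskip
{\it Step 3: the set $\Z$ is large.} At least $m-p$ hull vertices of $Y$ lie outside the $p$-gon $K$. One of the $p$ open half-planes beyond its edges contains at least $(m-p)/p$ of them. The points of $Y$ in this half-plane form a set with no $\ell$-hole, and all of them were deleted while $\Z$ was built. Each deletion creates at least one triangle, so (\ref{super}) gives
\begin{equation}\label{large}
|\Z|/m\ge F\bigl(\lceil (m-p)/p\rceil\bigr)/m\to\infty .
\end{equation}

\smallskip
{\it Step 4: the exchange.} Call a pair $T,T'$ {\it regular} if each of its triangles lies in $p$ windows and all these windows have excess zero. All but $O(m)$ triangles of $\Z$ belong to regular pairs.

Take a regular pair, and index the strip of $T$ so that $T=T_0$. For $1\le j\le p-1$, replace the last triangle of the window $T_{j-p+1},\dots,T_j$ by $T'$. By Lemma~\ref{far}, the result is again a simple $n$-gon. Its excess is nonnegative, so $e(T')\ge e(T_j)$. Summing over $j$ and using $e(T_0)+\dots+e(T_{p-1})=0$, and then exchanging the roles of $T$ and $T'$, we get
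$$(p-1)e(T')+e(T)\ge0,\qquad (p-1)e(T)+e(T')\ge0 .$$
Thus the integer $e(T)+e(T')$ is nonnegative. If it were zero, the two inequalities and $p>2$ would force $e(T)=e(T')=0$, which is impossible. So every regular pair has excess at least one, and
$$e(\Z)\ge|\Z|/2-O(m).$$
For large $m$ this contradicts (\ref{excess}) and (\ref{large}).
\end{proof}

\section{Conclusion}\label{sec:concl}

The threshold problem is now solved for triangles and quadrilaterals with any number of colors, and for all polygons with an odd number of colors. In each of these cases the Horton set construction of \cite{basu} is optimal.

Three matters are left open. First, Lemma~\ref{stable} uses compactness, so our proofs give no numerical estimates comparable to the value 26 of \cite{KK}. The true growth of $F(m)$ would be of interest here. Second, for even $c$ and $n\ge5$ the bounds in Theorem~\ref{all} do not meet; for $n=5$ and $n=6$ they differ by one. Third, our polygons need not be convex. We have not settled the conjecture of \cite{chrom} that $h(4,0;4,0)$ exists, which is the case $c=2$ of the following question.

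\vskip+0.2cm
\noindent\textbf{Open Question.} Does Theorem~\ref{quad} remain true for convex quadrilaterals?

\begin{thebibliography}{99}

\bibitem{ES} P. Erdős, G. Szekeres, {\it A combinatorial problem in geometry}, Compositio Math., 2 (1935), 463--470.

\bibitem{Gerken} T. Gerken, {\it Empty convex hexagons in planar point sets}, Discrete Comput. Geom., 39 (2008), 239--272.

\bibitem{Nicolas} C. M. Nicolás, {\it The empty hexagon theorem}, Discrete Comput. Geom., 38 (2007), 389--397.

\bibitem{Hort} J. D. Horton, {\it Sets with no empty convex 7-gons}, Canad. Math. Bull., 26 (1983), 482--484.

\bibitem{chrom} O. Devillers, F. Hurtado, G. Károlyi, C. Seara, {\it Chromatic variants of the Erdős--Szekeres theorem on points in convex position}, Comput. Geom., 26 (2003), 193--208.

\bibitem{KK} V. Koshelev, A. Koshka, {\it Combinatorial geometry of Erdős--Szekeres type problems: SAT/ASP modeling and linear subreduction}, arXiv:2604.20120, 2026.

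\bibitem{nconv4} O. Aichholzer, T. Hackl, C. Huemer, F. Hurtado, B. Vogtenhuber, {\it Large bichromatic point sets admit empty monochromatic 4-gons}, SIAM J. Discrete Math., 23 (2010), 2147--2155.

\bibitem{basu} D. Basu, K. Basu, B. B. Bhattacharya, S. Das, {\it Almost empty monochromatic triangles in planar point sets}, Discrete Appl. Math., 210 (2016), 207--213.

\bibitem{liu} L. Liu, Y. Zhang, {\it Almost empty monochromatic quadrilaterals in planar point sets}, Math. Notes, 103 (2018), 415--429.

\bibitem{poly} B. B. Bhattacharya, S. Das, S. S. Islam, A. Mohapatra, S. Sen, {\it Almost empty monochromatic polygons in planar point sets}, arXiv:2610.23920, 2026.

\bibitem{cravioto} J. Cravioto-Lagos, A. C. González-Martínez, T. Sakai, J. Urrutia, {\it On almost empty monochromatic triangles and convex quadrilaterals in colored point sets}, Graphs Combin., 35 (2019), 1475--1493.

\bibitem{many} B. B. Bhattacharya, S. Das, S. S. Islam, A. Mohapatra, S. Sen, {\it Almost empty monochromatic triangles with many colors}, arXiv:2609.12325, 2026.

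\bibitem{Valtr02} P. Valtr, {\it A sufficient condition for the existence of large empty convex polygons}, Discrete Comput. Geom., 28 (2002), 671--682.

\bibitem{KPT} G. Károlyi, J. Pach, G. Tóth, {\it A modular version of the Erdős--Szekeres theorem}, Studia Sci. Math. Hungar., 38 (2001), 245--259.

\bibitem{Valtr07} P. Valtr, {\it Open caps and cups in planar point sets}, Discrete Comput. Geom., 37 (2007), 565--576.

\bibitem{Cerny} J. Černý, {\it A simple proof for open cups and caps}, European J. Combin., 29 (2008), 218--226.

\bibitem{IM} J. Iwerks, J. S. B. Mitchell, {\it Spiral serpentine polygonization of a planar point set}, XIV Spanish Meeting on Computational Geometry (EGC 2011), Lecture Notes in Computer Science, Vol. 7579, Springer, 2012.

\end{thebibliography}
\end{document}
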